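# Absence of many-body localization in XY spin chains with long-range interactions for $1<\alpha<3/2$: A two-magnon proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $XY$ chain with couplings $|i-j|^{-\alpha}$ in a random field of strength $W$. Exact diagonalization has placed the critical exponent for many-body localization at $\alpha_c\simeq1.16\pm0.17$, whereas a resonance-counting argument gives $3/2$. We prove that $\alpha_c\ge3/2$, with localization defined by a complete set of quasi-local integrals of motion. For every $1<\alpha<3/2$ and every sufficiently large $W$, no such set exists, however slowly its tails are allowed to decay. The obstruction needs only two flipped spins: with probability bounded away from zero, flipping one spin destroys a resonance arbitrarily far away. We bound the responsible interaction from below by continuing three fields to complex values, so no convergence of perturbation theory is assumed at real fields. The same proof gives $\alpha_c\ge2$ for the Heisenberg chain.

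## I. Introduction

Anderson showed that disorder can trap a quantum particle [1], and it was later argued that this survives interactions [2]. The resulting many-body localized (MBL) phase is described by a complete set of quasi-local integrals of motion, or dressed spins [3]. For short-range chains these have been constructed under an assumption on level statistics [4–6], and without it for special bond distributions [6].

Power-law interactions $|i-j|^{-\alpha}$ are less well understood. Resonance counting predicts that MBL fails for $\alpha<2$ in the Heisenberg chain [7]. For the $XY$ chain, Burin [8] noted that third-order processes induce an Ising coupling decaying as $r^{-2\alpha}$. This coupling acts on widely separated resonant pairs and leads to the threshold $3/2$. Such arguments rely on a perturbative expansion, whose breakdown need not imply delocalization [9].

Numerical work has pointed to a smaller threshold. Simulations of the dynamics gave $\alpha_c\approx1$ [10]. Schiffer, Wang, Liu and Hu [11] diagonalized chains of up to 18 spins and obtained $\alpha_c\simeq1.16\pm0.17$, with a finite critical disorder that varies smoothly through $\alpha=3/2$. In the other direction, avalanche arguments that assume ergodic rare regions suggest an instability for every $\alpha$ [12], although a recent numerical study of the Heisenberg chain reports stability at strong disorder [13]. To our knowledge, none of these statements has been proved for the model of Ref. [11].

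Our main result is that this model has no complete set of quasi-local dressed spins for $1<\alpha<3/2$ at any sufficiently strong disorder. The critical disorder for full MBL is thus infinite on an interval that contains the whole upper error bar of Ref. [11]. The physical mechanism is Burin's. What we add is a proof, and the finding that two magnons suffice where his argument uses a finite density of them.

## II. Disordered 1D XY spin chains

The Hamiltonian is

$$
H=\sum_{1\le i<j\le L}J_{ij}\left(\sigma_i^+\sigma_j^-+\sigma_i^-\sigma_j^+\right)+\sum_{i=1}^Lh_i\sigma_i^z,\qquad J_{ij}=|i-j|^{-\alpha},
\tag{1}
$$

with $\alpha>1$, $J_{ii}=0$, and independent $h_i$ uniform in $[-W,W]$. Its spectrum is almost surely simple, because its discriminant is a polynomial in the fields that is nonzero for $h_i=2^it$ with large $t$.

We measure energies from the all-down state $|0\rangle$. A magnon at site $j$ has potential $V_j=2h_j$, uniform in $[-U,U]$ with $U=2W$. The one-magnon states $|j\rangle$ evolve with $H_1=V+J$. The two-magnon states $|ij\rangle$ evolve with $H_2$, which describes two such particles that cannot share a site.

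Let $T$ be a unitary that maps the $\sigma^z$ product states to eigenstates, and let $\tau_i^x=T\sigma_i^xT^\dagger$. Call an operator attached to site $i$ *$(\delta,r)$-local* if it lies within $\delta$, in operator norm, of an operator supported within distance $r$ of $i$. We say that the chain is *fully MBL* if $T$ can be chosen for each $L$ and each sample so that, for every $\delta>0$,

$$
\lim_{r\to\infty}\ \sup_{L,i}\ \mathbb P\{\tau_i^x\text{ is not }(\delta,r)\text{-local}\}=0,
\tag{2}
$$

and one of two labeling conventions holds:

- (a) $T$ conserves the total magnetization.
- (b) $T^\dagger\sigma_i^xT$ also satisfies Eq. (2).

Condition (2) follows from the $(f,g)$-localization of Ref. [6] for any $f,g\to0$. It allows rare resonant regions and arbitrarily slow tails, which may depend on $W$.

Below, $C$, $c$ and the constants in $O(\cdot)$ depend only on $\alpha$ and on an exponent $\beta$. We first choose a constant $\kappa$ small, then $W$ large, and then $L$ large. With $\bar J_{ij}=\max(1,|i-j|)^{-\alpha}$, we repeatedly use

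$$
\sum_k\bar J_{ik}^{\,q}\le C,\qquad \sum_k\bar J_{ik}^{\,q}\bar J_{kj}^{\,q}\le C\bar J_{ij}^{\,q},
\tag{3}
$$

for $q=1$ and for a fixed $q\in(1/\alpha,1)$.

## III. An MBL indicator with two flipped spins

Let $d(\psi)$ be the distance from $\psi$ to the nearest normalized eigenvector of $H$, and put

$$
\psi_\theta=\frac{|y\rangle+\theta|w\rangle}{\sqrt{1+\theta^2}},\qquad \tfrac12\le\theta\le2 .
$$

Let $\mathcal E_x$ be the event that, for some $\theta$ and some distinct sites $y,w\ge x+L^\beta$,

$$
d(\psi_\theta)\le\kappa/6,\qquad d(\sigma_x^+\psi_\theta)>\kappa .
\tag{4}
$$

On this event a magnon resonates between $y$ and $w$, and flipping the distant spin $x$ spoils the resonance. Nonlocal responses to local changes of the Hamiltonian were discussed in Ref. [14]. Here the Hamiltonian is fixed and only the state changes.

**Theorem 1.** *Let $\alpha>1$ and $0<\beta<1/2$. There are $\kappa,c_0,W_0>0$, depending only on $\alpha$ and $\beta$, such that for $W\ge W_0$, $L\ge L_0(\alpha,\beta,W)$ and every $x\le L/4$,*

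$$
\mathbb P(\mathcal E_x)\ge c_0\min\{1,\ L^{1+\beta-\alpha}/W\}.
\tag{5}
$$

**Theorem 2.** *For $1<\alpha<3/2$ and every $W\ge W_1(\alpha)$, the chain (1) is not fully MBL.*

*Proof of Theorem 2.* Choose $\beta\in(\alpha-1,1/2)$, so that $\mathbb P(\mathcal E_x)\ge c_0$ for large $L$. Put $\delta=\kappa/6$. Call $x$ *regular* if some normalized eigenvector $\chi_x$ lies within $\delta$ of $|x\rangle$. By Appendix A, this has probability at least $1-c_0/2$ when $W$ is large.

We first show that, for regular $x$, the event $\mathcal E_x$ excludes any unitary $O$ with the following three properties:

- it maps eigenvectors to eigenvectors;
- $O|0\rangle=\chi_x$;
- it is within $\delta$ of an operator supported to the left of $x+L^\beta$.

Write $\psi_\theta=G|0\rangle$, where $G$ acts on $y,w$ and $\|G\|\le\sqrt2$. Then $\|[O,G]\|\le2\sqrt2\delta$, so $\|O\psi_\theta-\sigma_x^+\psi_\theta\|\le3\sqrt2\delta$. Since $d(O\psi_\theta)\le\delta$, we obtain $d(\sigma_x^+\psi_\theta)<6\delta=\kappa$, contrary to Eq. (4).

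Under convention (a), the states $\tau_i^x|0\rangle$ are the one-magnon eigenstates. Each regular $x$ therefore has its own label $i$ with $\chi_x\propto\tau_i^x|0\rangle$. Suppose that $\tau_i^x$ is $(\delta,r)$-local with $r=\lfloor L^\beta/3\rfloor$. Then $|i-x|\le r$, since otherwise it could not flip spin $x$. Up to a phase it is therefore an operator $O$ of the excluded kind. So every regular $x$ for which $\mathcal E_x$ occurs gives a different $i$ that is not $(\delta,r)$-local. The expected number of these is at least $c_0\lfloor L/4\rfloor/2$, which contradicts Eq. (2).

Under convention (b), choose $r_1$ so that $T^\dagger\sigma_x^xT$ is $(\delta,r_1)$-local with probability at least $1-c_0/8$. If $x$ is also regular, the product state $T^\dagger\chi_x$ is within $2\delta$ of the span of the product states that agree with $T^\dagger|0\rangle$ beyond distance $r_1$ from $x$. It must be one of them. Hence $\chi_x=O|0\rangle$, where $O$ is a phase times a product of at most $2r_1+1$ nearby $\tau_i^x$. By Eq. (2), there is an $r_2$ independent of $L$ such that all these products are $(\delta,r_2)$-local with probability at least $1-c_0/8$. For large $L$ this gives $\mathbb P(\mathcal E_x)\le3c_0/4$, a contradiction. ∎

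## IV. Finite-size scaling

We now prove Theorem 1. Fix $x$, take $y\in[x+L^\beta,x+2L^\beta]$ and $w\in[L/2,L]$, and set

$$
\varepsilon=J_{xy},\qquad\Delta=L^{-\alpha},\qquad\eta=\Delta/\kappa,\qquad\mu=U^{-1/2}.
$$

Both $J_{yw}$ and $J_{xw}$ lie in $[\Delta,C\Delta]$. Since $\beta<1/2$, the scale $\varepsilon^2\ge cL^{-2\alpha\beta}$ of the induced Ising coupling is much larger than the resonance width $\Delta$.

**Tuning a resonance.** Freeze the fields outside $S=\{x,y,w\}$. Let $H'$ be $H_1$ with the sites of $S$ deleted. For $s,s'\in S$, define

$$
b_s=(J_{js})_{j\notin S},\qquad g_s(\zeta)=(\zeta-H')^{-1}b_s,\qquad N_{ss'}(\zeta)=J_{ss'}+b_s^{\mathsf T}g_{s'}(\zeta).
$$

A real energy $E$ is *good* if $\|g_s(E)\|\le\mu$ for all $s$ and $|N_{ss'}(E)-J_{ss'}|\le\mu J_{ss'}$ for $s\neq s'$. Appendix A shows that a given $E$ fails to be good with probability at most $C\mu^q$.

Eliminating site $x$ as well, we put, for $s,s'\in\{y,w\}$,

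$$
M_{ss'}=N_{ss'}+\frac{N_{sx}N_{xs'}}{\zeta-V_x-N_{xx}},\qquad
p_s=|s\rangle+g_s+\frac{N_{xs}}{\zeta-V_x-N_{xx}}\big(|x\rangle+g_x\big),
$$

and $t=M_{yw}$. For $a\in[U/2,5U/8]$, choose the *reference potentials*

$$
V_x=a+2\zeta,\qquad V_y=\zeta-M_{yy},\qquad V_w=\zeta-M_{ww}.
\tag{6}
$$

They give

$$
(\zeta-H_1)p_y=-t|w\rangle,\qquad(\zeta-H_1)p_w=-t|y\rangle .
\tag{7}
$$

At a good energy $\zeta=E$ in $I=[-U/8,U/8]$, the denominator above has modulus at least $U/5$. Hence $p_s=|s\rangle+O(\mu)$ and $t=J_{yw}[1+O(\mu)]$. After the shift

$$
V_y\to V_y-\theta t,\qquad V_w\to V_w-t/\theta,
\tag{8}
$$

all three potentials lie in $[-U,U]$, and $\varphi=p_y+\theta p_w$ is an exact eigenvector with energy $E$. The first inequality in Eq. (4) therefore holds.

Call $\theta$ *stable* if $d(\sigma_x^+\psi_\theta)\le\kappa$ for these shifted potentials. Call a good $E\in I$ *locked* if each of $[1/2,3/4]$ and $[3/2,2]$ contains a stable $\theta$. Let $\Lambda$ be the set of locked energies, for the given $a$ and frozen fields.

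**Not all energies are locked.** Consider the union of cones

$$
\mathcal D=\bigcup_{E\in\Lambda}\mathcal C_E,\qquad \mathcal C_E=\{\zeta:\operatorname{Im}\zeta>|\operatorname{Re}\zeta-E|\},
$$

and fix $\lambda=(1-2\beta)/100$. The next two lemmas are proved in Appendices B and C.

**Lemma 1.** *There is an analytic function $F$ on $\mathcal D$ with $|F|\le C$, and $|F(\zeta)|\le C(\eta+|\zeta-E|)$ on $\mathcal C_E$ for each $E\in\Lambda$.*

**Lemma 2.** *If $\zeta\in\mathcal D$, $|\operatorname{Re}\zeta|\le U/16$ and $\operatorname{Im}\zeta=\lambda U$, then*

$$
F(\zeta)=-4\varepsilon\,\Xi(\zeta)+O(\varepsilon^2U^{-3}+\eta),\qquad
\Xi(\zeta)=\sum_{j\notin S}\frac{J_{xj}J_{jy}}{(a+2\zeta-V_j)(\zeta-V_j)} .
\tag{9}
$$

Physically, $F$ is the detuning between $|xy\rangle$ and $|xw\rangle$, and the leading term in Eq. (9) is Burin's coupling at complex fields. Locking makes $F$ small near the real axis. We play this against its size away from the axis. The idea comes from the subharmonicity bounds on Lyapunov exponents [15], and the cone domain is Privalov's [16].

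The sum $\Xi$ cannot be small on the whole segment in Lemma 2. In units of $U$, the ratio $\Xi/\sum_{j\notin S}J_{xj}J_{jy}$ has the form

$$
\int\frac{d\nu(v)}{(a+2\zeta-v)(\zeta-v)},
$$

with $\nu$ a probability measure on $[-2,2]$. This analytic function behaves as $1/(2\zeta^2)$ at infinity, so its maximum modulus on the segment is positive. The maximum is continuous on the compact set of pairs $(a,\nu)$, and is therefore bounded below. The term $j=x+1$ shows that $\sum_{j\notin S}J_{xj}J_{jy}\ge\varepsilon$. Thus $|\Xi(\zeta_0)|\ge c\varepsilon/U^2$ at some point $\zeta_0$ of the segment.

Let $\omega(\zeta)$ be the Poisson measure of $\mathbb R\setminus\Lambda$ seen from $\zeta$. If $\operatorname{Im}\zeta>0$ and $\zeta\notin\mathcal D$, the interval $|E-\operatorname{Re}\zeta|<\operatorname{Im}\zeta$ misses $\Lambda$, so $\omega(\zeta)\ge1/2$. By Lemma 1, the subharmonic function

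$$
\log(|F|/C)-(1-2\omega)\log\eta
$$

is bounded above on $\mathcal D$ and has nonpositive upper limit at every finite boundary point. It is therefore nonpositive. If $\zeta_0\in\mathcal D$, Lemma 2 now gives

$$
c\,U^{-2}L^{-2\alpha\beta}\le|F(\zeta_0)|\le C\,(L^{-\alpha}/\kappa)^{1-2\omega(\zeta_0)} .
\tag{10}
$$

So $\omega(\zeta_0)\ge(1-2\beta)/4$ for large $L$. This also holds if $\zeta_0\notin\mathcal D$.

The set $\mathbb R\setminus I$ contributes at most $11\lambda$ to $\omega(\zeta_0)$, and the Poisson density is at most $1/(\pi\lambda U)$. Hence $|I\setminus\Lambda|\ge cU$. The energies that are not good have expected measure $O(\mu^qU)$, so

$$
\mathbb E\,\big|\{E\in I:\ E\text{ is good and not locked}\}\big|\ge cU .
\tag{11}
$$

At each such energy, the unstable $\theta$ fill an interval of length at least $1/4$.

**Counting resonances.** Let $\mathcal E_{yw}\subset\mathcal E_x$ be the event that the potentials arise from Eqs. (6) and (8) with $E\in I$ good and $\theta$ unstable. We change variables from potentials to eigenvector data, in the manner of Kunz and Souillard [17]. At fixed $V_x$, the Hellmann–Feynman relation $\partial_EV_y+\theta^2\partial_EV_w=\|\varphi\|^2$ gives

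$$
\left|\frac{\partial(V_y,V_w)}{\partial(E,\theta)}\right|=\frac{|t|\,\|\varphi\|^2}{\theta^2}\ge\frac\Delta5 .
$$

The map is injective. Indeed, two eigenvectors of this form have positive overlap, so they have the same $E$, and then Eq. (8) fixes $\theta$. The change from $(a,E)$ to $(V_x,E)$ has unit Jacobian. Integrating Eq. (11) over $a$, with the density $(2U)^{-3}$, we find

$$
\mathbb P(\mathcal E_{yw})\ge c\Delta/U .
\tag{12}
$$

Next take two different pairs $(y,w)$ and $(y',w')$. Put $(k,k')=(w,w')$ if $w\ne w'$, and $(k,k')=(y,y')$ otherwise. Freeze all potentials except $V_k$ and $V_{k'}$. Let $V$ and $\tilde V$ both lie in $\mathcal E_{yw}\cap\mathcal E_{y'w'}$, and let $\rho=\max_j|V_j-\tilde V_j|$. For $s=y,w$ we have $\|(H_1-E)p_s\|\le C\Delta$, and likewise with tildes. Therefore

$$
(E-\tilde E)\,p_s^{\mathsf T}\tilde p_s=\sum_{j=k,k'}(V_j-\tilde V_j)\,p_s(j)\tilde p_s(j)+O(\Delta).
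$$

Taking $s\ne k$ gives $|E-\tilde E|\le C(\mu^2\rho+\Delta)$. Taking $s=k$ then gives the same bound on $|V_k-\tilde V_k|$. The other pair bounds $|V_{k'}-\tilde V_{k'}|$ in the same way. Thus $\rho\le C\Delta$, and

$$
\mathbb P(\mathcal E_{yw}\cap\mathcal E_{y'w'})\le C(\Delta/U)^2 .
\tag{13}
$$

Let $n$ count the events $\mathcal E_{yw}$ that occur. There are of order $L^{1+\beta}$ pairs. With $R=L^{1+\beta-\alpha}/U$, Eqs. (12) and (13) give $\mathbb En\ge cR$ and $\mathbb En^2\le\mathbb En+CR^2$. Hence

$$
\mathbb P(\mathcal E_x)\ge\frac{(\mathbb En)^2}{\mathbb En^2}\ge c\min\{1,R\},
$$

which proves Theorem 1. ∎

We add three remarks. First, the mechanism suggests why small chains miss it. The coupling $r^{-2\alpha}/W^2$ exceeds $L^{-\alpha}$ for $r\lesssim L^{1/2}W^{-1/\alpha}$, and each site has a partner at distance $L$ with probability of order $L^{1-\alpha}/W$. The effect should therefore set in when $L^{3/2-\alpha}\sim W^{1+1/\alpha}$. This is only a scaling estimate. For $\alpha=1.2$ and the value $W_c\approx21$ of Ref. [11], it gives $L\sim10^8$.

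Second, the proof extends to the chain with an added term $J_z\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z$, $J_z\ne0$, with constants now depending on $J_z$. Each $V_j$ is shifted by a bounded amount, and $H_2$ gains the real diagonal term $4J_zJ_{ij}$. Only Lemma 2 changes. As shown at the end of Appendix C, it now gives $|F|\ge c\varepsilon$. The exponent $2\beta$ in Eq. (10) and in $\lambda$ is replaced by $\beta$, so every $\beta<1$ is allowed. Theorem 2 then holds for $1<\alpha<2$, the range predicted in Ref. [7].

Finally, full MBL is a statement about all eigenstates, and we refute it using the two-magnon sector. We do not prove that typical eigenstates at zero magnetization thermalize. For the $XY$ chain with $\alpha\ge3/2$, Eq. (5) remains valid but its right-hand side tends to zero. The prediction of Ref. [12] that MBL fails there too is left open.

## V. Conclusions

We have proved that the random-field $XY$ chain with power-law couplings has no complete set of quasi-local dressed spins for $1<\alpha<3/2$ at any sufficiently strong disorder. With MBL defined in this way, $\alpha_c\ge3/2$. The numerical values $\alpha_c\approx1$ [10] and $\alpha_c\simeq1.16\pm0.17$ [11] therefore cannot mark the onset of full MBL in the thermodynamic limit.

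## Appendix A: One-magnon estimates

We use the fractional-moment method of Aizenman and Molchanov [18]. Let $\mathcal R=(E-H')^{-1}$, and let $\mathcal R^{(j)}$ be the same resolvent with site $j$ also deleted. For $j\ne k$,

$$
\mathcal R_{jk}=\mathcal R_{jj}\sum_lJ_{jl}\mathcal R^{(j)}_{lk}.
$$

The sum does not depend on $V_j$. Also $\mathcal R_{jj}=(v-V_j)^{-1}$ with $v$ independent of $V_j$, so averaging $|\mathcal R_{jj}|^q$ over $V_j$ gives at most $CU^{-q}$. Iterating and using Eq. (3), we obtain $\mathbb E|\mathcal R_{jk}|^q\le CU^{-q}\bar J_{jk}^{\,q}$ for large $U$. It follows that

$$
\mathbb E\|g_s\|^q\le CU^{-q},\qquad\mathbb E|N_{ss'}-J_{ss'}|^q\le CU^{-q}J_{ss'}^q\quad(s\ne s').
$$

By Markov's inequality, $E$ is good except with probability $C\mu^q$.

The same holds with $S=\{x\}$. In that case, for good $E$, the choice $V_x=E-N_{xx}(E)=E+O(\mu)$ makes $|x\rangle+g_x$ an eigenvector. The map $E\mapsto V_x$ has derivative $1+\|g_x\|^2\ge1$. It is injective on good energies, since two such eigenvectors cannot be orthogonal. Hence $x$ is regular with probability $1-O(\mu^q)$.

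Now return to $S=\{x,y,w\}$. Let $E\in I$ be good, $\zeta\in\mathcal C_E$, and $\xi=\zeta-E$. Every real $v$ satisfies $|v-\zeta|\ge|v-E|/\sqrt2$. The spectral theorem gives $\|g_s(\zeta)\|\le\sqrt2\mu$. Hence $N(\zeta)$ is bounded, and the resolvent identity gives $N(\zeta)-N(E)=O(\mu^2|\xi|)$. Moreover, $|\zeta-V_x-N_{xx}|\ge|a+\zeta|-C\ge U/5$. The reference potentials are therefore analytic in $\mathcal C_E$, with

$$
V_s(\zeta)=\zeta+O(1),\qquad V_s(\zeta)-V_s(E)=\xi+O(|\xi|/U),\qquad s=y,w .
\tag{A1}
$$

## Appendix B: Continuation to complex fields

Here we prove Lemma 1. Let $P$ project onto the two-magnon states $X=|xy\rangle$ and $X'=|xw\rangle$, and let $Q=1-P$. With the reference potentials (6), define the complex symmetric matrix

$$
A(\zeta,u)=u+i\eta+V_x+V_w-H_2
$$

and its $2\times2$ Schur complement $K=A_{PP}-A_{PQ}A_{QQ}^{-1}A_{QP}$.

For any vector $\Phi$, the corrected vector $\tilde\Phi=\Phi-A_{QQ}^{-1}QA\Phi$ depends only on $P\Phi$ and satisfies $A\tilde\Phi=KP\Phi$. Consequently,

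$$
(P\Phi)^{\mathsf T}K(P\Phi)=\Phi^{\mathsf T}A\Phi-(QA\Phi)^{\mathsf T}A_{QQ}^{-1}(QA\Phi).
\tag{B1}
$$

If $P\Phi=Y$ with $Y\in\{X,X'\}$, the symmetry of $A$ also gives

$$
K_{YY}(\zeta,u)-K_{YY}(\zeta,u')=(u-u')\,\tilde\Phi(u)^{\mathsf T}\tilde\Phi(u').
\tag{B2}
$$

Fix a locked $E$, with stable values $\theta_1$ and $\theta_2$. Each of the two shifted Hamiltonians has a two-magnon eigenvector within $\kappa$ of $\sigma_x^+\psi_{\theta_i}$. Both Hamiltonians differ from the reference $H_2(E)$ by $O(\Delta)$. The two eigenvectors have overlap at least $4/5-O(\kappa)$, so their energies differ by $O(\Delta)$. Their $P$-components are uniformly linearly independent. Taking linear combinations, we find a real $z_0$ and vectors $\Psi_X,\Psi_{X'}$ with

$$
P\Psi_Y=Y,\qquad\|Q\Psi_Y\|\le C\kappa,\qquad\|(z_0-H_2(E))\Psi_Y\|\le C\Delta=C\kappa\eta .
\tag{B3}
$$

Put $u_0=z_0-V_x(E)-V_w(E)$. For $\zeta\in\mathcal C_E$, let $\xi=\zeta-E$ and $m=\eta+|\xi|$. Then

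$$
A(\zeta,u)=z_0-H_2(E)+(u-u_0+i\eta)+B,
$$

where $B$ is diagonal. By Eq. (A1), its entries are as follows, up to $O(|\xi|/U)$, with $j,j'\notin S$:

| Configuration | $X,\ X'$ | $(x,j),\ (y,w)$ | $(y,j),\ (w,j)$ | $(j,j')$ |
|---|---|---|---|---|
| Entry of $B$ | $0$ | $\xi$ | $2\xi$ | $3\xi$ |

Since $\operatorname{Im}\xi\ge|\xi|/\sqrt2$, every $Q$-configuration is damped. In the disc $|u-u_0|\le m/4$ we have $\operatorname{Im}A_{QQ}\ge m/4$, and so $\|A_{QQ}^{-1}\|\le4/m$. Equation (B3) gives $\|QA\Psi_Y\|\le C\kappa m$. Using Eq. (B1), we conclude that

$$
\|Q\tilde\Psi_Y\|\le C\kappa,\qquad K_{YY}(\zeta,u)=u-u_0+i\eta+O(\kappa m),\qquad Y=X,X' .
\tag{B4}
$$

For small $\kappa$, Rouché's theorem shows that $K_{X'X'}(\zeta,u)=i\eta$ has exactly one root $u(\zeta)$ in the disc. This root is simple and therefore analytic in $\zeta$. Roots obtained from overlapping cones agree by Eq. (B2), because $\tilde\Psi_{X'}(u)^{\mathsf T}\tilde\Psi_{X'}(u')=1+O(\kappa^2)$. Thus

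$$
F(\zeta)=K_{XX}(\zeta,u(\zeta))
$$

is analytic on all of $\mathcal D$, and Eq. (B4) gives $|F|\le Cm$ on $\mathcal C_E$.

The hopping part of $H_2$ has bounded norm, and $K_{YY}=Y^{\mathsf T}A\tilde\Psi_Y$. Hence $K_{X'X'}=u+O(1)$ and $K_{XX}=u+V_w-V_y+O(1)$. Together with Eq. (A1), these show that $u(\zeta)$ and $F(\zeta)$ are bounded. ∎

## Appendix C: The induced coupling at complex fields

Here we prove Lemma 2. At the given $\zeta$, every one-magnon energy denominator below has modulus between $cU$ and $CU$, whatever the frozen fields are. Perturbation theory therefore converges.

A contraction argument gives an eigenvector $\chi$ of $H_1$ with $\chi(x)=1$ and eigenvalue $z_1=V_x+O(1/U)$. The Neumann series and Eq. (3) give

$$
|\chi(j)|\le CJ_{xj}/U\quad(j\ne x),\qquad|p_s(j)|\le CJ_{sj}/U\quad(j\ne s).
\tag{C1}
$$

In particular, $t=(Jp_y)(w)=O(\Delta)$ and $V_y=\zeta+O(1/U)$.

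Let $u_*=O(1)$ be the value of $u$ for which $A=z_1+\zeta-H_2$. For bounded $u$, the diagonal entries of $A_{QQ}$ have imaginary part at least $cU$. So $\|A_{QQ}^{-1}\|\le C/U$, and $K$ is bounded.

For $s=y,w$, take the product state

$$
\Phi_s(ij)=\chi(i)p_s(j)+p_s(i)\chi(j),\qquad i\ne j,
$$

and put $v_s(i)=\chi(i)p_s(i)$. By Eq. (7), this state solves the free two-boson equation up to $O(\Delta)$. Removing the hops onto occupied sites gives

$$
A\Phi_s=r_s+O(\Delta),\qquad r_s(ij)=2J_{ij}\,[v_s(i)+v_s(j)].
$$

By Eq. (C1), $\|r_s\|\le C\|v_s\|\le CJ_{xs}/U$. We also have $P\Phi_w=X'+O(\Delta)$ and $P\Phi_y=[1+O(\varepsilon^2)]X+O(\Delta)$.

For $s=w$, Eq. (B1) gives $K_{X'X'}(\zeta,u_*)=O(\Delta)$. By Eq. (B2), $u(\zeta)=u_*+O(\eta)$, and hence $F=K_{XX}(\zeta,u_*)+O(\eta)$. For $s=y$, Eq. (B1) then gives

$$
[1+O(\varepsilon^2)]\,F=\Phi_y^{\mathsf T}r_y+O(\varepsilon^2U^{-3}+\eta).
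\tag{C2}
$$

The one-magnon equations, together with $v_y(w)=0$, yield the exact identity

$$
\Phi_y^{\mathsf T}r_y=2\sum_iv_y(i)\big[\chi(i)(Jp_y)(i)+p_y(i)(J\chi)(i)\big]=2\sum_iv_y(i)^2\,(z_1+\zeta-2V_i).
$$

The sites $i\ne x,y$ contribute $O(\varepsilon^2U^{-3})$. At the two remaining sites, $v_y(x)=k_2/(\zeta-V_x)$ and $v_y(y)=k_1/(z_1-V_y)$, where

$$
k_1=(J\chi)(y)=\varepsilon+\sum_{j\notin S}\frac{J_{xj}J_{jy}}{z_1-V_j}+O(\varepsilon U^{-2}),
$$

$$
k_2=(Jp_y)(x)=\varepsilon+\sum_{j\notin S}\frac{J_{xj}J_{jy}}{\zeta-V_j}+O(\varepsilon U^{-2}).
$$

The terms of order $\varepsilon^2/U$ cancel, leaving

$$
\Phi_y^{\mathsf T}r_y=\frac{2(k_2^2-k_1^2)}{\zeta-z_1}+O(\varepsilon^2U^{-3})=-4\varepsilon\sum_{j\notin S}\frac{J_{xj}J_{jy}}{(z_1-V_j)(\zeta-V_j)}+O(\varepsilon^2U^{-3}).
$$

Replacing $z_1$ by $a+2\zeta$ and using Eq. (C2) proves Eq. (9). ∎

With the Ising term of Sec. IV, $r_s$ gains $-4J_zJ_{ij}\Phi_s(ij)$, which has norm $O(J_{xs})$. Equations (C1) and (3) give $\sum_{i<j}J_{ij}\Phi_s(ij)^2=J_{xs}[1+O(U^{-2})]$. The same steps then yield $F=-4J_z\varepsilon[1+O(U^{-2})]+O(\varepsilon^2+\eta)$.
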